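\documentclass[envcountsect,envcountsame,oribibl]{llncs}

\usepackage{amsmath,amsfonts,amssymb}

\newenvironment{proofof}[1]%
      {\par\noindent{\it Proof of #1.}} %
      {\qed \medskip}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ccrit}{c_\mathrm{crit}}
\newcommand{\acrit}{\alpha_\mathrm{crit}}

\begin{document}

\title{Independent Sets in Random Graphs from the Unweighted Second Moment Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of Dani and Moore's lower bound on the independence number of a sparse random graph, with the same constant $4/\e$ in the error term. We count independent sets without weights, control their overlaps with one elementary inequality, and finish with the bounded differences inequality.
\end{abstract}

\section{Introduction}

Our subject is the size $I(G)$ of the largest independent set in the random graph $G=G(n,p=c/n)$, where the average degree $c$ is a constant. Bayati, Gamarnik, and Tetali~\cite{bgt} proved that $I(G)/n$ converges in probability to a constant $\acrit(c)$. The limit is the same in $G(n,m=cn/2)$, since the two models can be coupled to differ in $o(n)$ edges with high probability, and each edge changes $I$ by at most one. As in~\cite{dani-moore}, we state bounds in terms of the inverse function
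\[
\ccrit(\alpha) = \sup\,\{c : \acrit(c) \ge \alpha\} \, .
\]

The expected number of independent sets of size $k$ is
\[
\binom{n}{k} (1-p)^{\binom{k}{2}} \le \left( \frac{\e n}{k} \,\e^{-p(k-1)/2} \right)^{k} ,
\]
so the first moment method gives
\begin{equation}
\label{eq:upper}
\ccrit(\alpha) \le F(\alpha)
\quad \text{where} \quad
F(\alpha) = 2\,\frac{\ln(1/\alpha)+1}{\alpha} \, .
\end{equation}
Frieze~\cite{frieze} showed that this is tight to within $o(1/\alpha)$ as $\alpha \to 0$. He used the second moment method to find a large independent set with exponentially small probability, and boosted this probability by a martingale argument on blocks of vertices. Janson, {\L}uczak, and Ruci\'nski~\cite[Section 7.1]{jlr} give a version based on Talagrand's inequality. With that inequality, Coja-Oghlan and Efthymiou~\cite{coja} reduced the error to $O(\sqrt{\ln(1/\alpha)/\alpha})$. Dani and Moore~\cite{dani-moore} then obtained the following bound.

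\begin{theorem}
\label{thm:lower}
Fix $x > 4/\e$. Then for all small enough $\alpha > 0$,
\[
\ccrit(\alpha) \ge 2\,\frac{\ln(1/\alpha)+1}{\alpha} - \frac{x}{\sqrt{\alpha}} \, .
\]
\end{theorem}

Their proof adapts an idea of Achlioptas and Peres~\cite{ach-peres}. It weights each independent set according to its total degree, tunes the weight, and evaluates the second moment by Laplace's method. Four lemmas then locate the inflection points and local maxima of the exponent, and expand it at the competing maximum.

We prove Theorem~\ref{thm:lower} without any of these steps, by returning to Frieze's strategy and making two observations. The first is that small overlaps need only the trivial bound, while all other overlaps are covered by a union bound and a single inequality. No maximum has to be located, and the constant $4/\e$ comes from $\ln z \le z/\e$. The second is that Frieze's blocks can be brought in after the second moment has been computed, by relabeling the vertices at random. They then play no part in the counting, and Talagrand's inequality is not needed either.

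For completeness, we also deduce the bounds on $\acrit$ given in~\cite{dani-moore}.

\begin{corollary}
\label{cor:lower}
Let $W$ be the inverse of the function $w \mapsto w\e^w$ on the positive reals, and fix $y > 4\sqrt{2}/\e$. Then for all large enough $c$,
\[
\frac{2}{c}\,W\!\left(\frac{\e c}{2}\right) - y\,\frac{\sqrt{\ln c}}{c^{3/2}}
\le \acrit(c) \le
\frac{2}{c}\,W\!\left(\frac{\e c}{2}\right) .
\]
\end{corollary}

\section{The unweighted second moment method}

Boosting the probability will cost us some vertices, so we aim for a density $\beta$ that will be slightly larger than $\alpha$. Fix constants $a > 2/\e$, $c>0$, and $0 < \beta < 1$ such that
\begin{equation}
\label{eq:assume}
\frac{c\beta}{2} + \beta \le \ln\frac{1}{\beta} + 1 - a\sqrt{\beta} \, .
\end{equation}
Let $k = \lfloor \beta n \rfloor$, and let $X$ count the independent sets of size $k$ in $G$. In this section and the next, asymptotic notation refers to $n \to \infty$.

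Two $k$-sets with $j$ vertices in common are both independent with probability $(1-p)^{2\binom{k}{2} - \binom{j}{2}}$. Let $P_j$ be the probability that a uniformly random $k$-set $T$ meets a given $k$-set $S$ in exactly $j$ vertices. By Cauchy--Schwarz,
\begin{equation}
\label{eq:ratio}
\frac{1}{\Pr[I(G) \ge k]} \le \frac{\Exp[X^2]}{\Exp[X]^2} = \sum_{j=0}^{k} P_j \,(1-p)^{-\binom{j}{2}} \, .
\end{equation}
We call $t = j/k$ the \emph{overlap}, and write $s = 1-t$ throughout. Since $-\ln(1-p) = p + O(1/n^2)$ and $pk \le c\beta$, we have, uniformly in $j$,
\begin{equation}
\label{eq:energy}
(1-p)^{-\binom{j}{2}} = O\big( \e^{k c \beta t^2/2} \big) \, .
\end{equation}

If $|S \cap T| = j$, then $T$ contains one of the $\binom{k}{j}$ subsets of $S$ of size $j$. It contains each of them with probability $\binom{k}{j} / \binom{n}{j}$, so the union bound gives
\[
P_j \le \binom{k}{j}^{2} \bigg/ \binom{n}{j} \, .
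\]
Let $h(u) = -u \ln u - (1-u)\ln(1-u)$, with $0 \ln 0 = 0$. We use the standard estimates $\binom{k}{j} \le \e^{k h(t)}$ and $\binom{n}{j} \ge \e^{n h(j/n)}/(n+1)$. Since $-\ln(1-u) \ge u$ and $j/n \le \beta t$, for $j \ge 1$ we have
\[
n h(j/n) \ge j \left( \ln\frac{n}{j} + 1 - \frac{j}{n} \right) \ge kt \left( \ln\frac{1}{\beta t} + 1 - \beta t \right) .
\]
Therefore
\[
P_j \le (n+1) \exp\left( k \left[ -t \ln t - 2s \ln s - \Big( \ln\frac{1}{\beta} + 1 \Big) t + \beta t^2 \right] \right) .
\]
Multiplying by~\eqref{eq:energy} makes the coefficient of $t^2$ equal to $c\beta/2 + \beta$. Bounding it by~\eqref{eq:assume} and using $t - t^2 = ts$, we get
\begin{equation}
\label{eq:term}
P_j \,(1-p)^{-\binom{j}{2}} = O\big( n \,\e^{k \psi(t)} \big) \, ,
\end{equation}
where
\[
\psi(t) = -t \ln t - 2s \ln s - \Big( \ln\frac{1}{\beta} + 1 \Big) ts - a\sqrt{\beta}\,t^2 \, .
\]

\section{Bounding the overlaps and boosting the probability}

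Two random $k$-sets typically have overlap about $\beta$. Our first lemma says that only overlaps of this order can make an exponentially large contribution to~\eqref{eq:ratio}.

\begin{lemma}
\label{lem:overlap}
There is a constant $C > 0$, depending only on $a > 2/\e$, such that $\psi(t) \le 0$ whenever $C\beta \le t \le 1$.
\end{lemma}

\noindent
By~\eqref{eq:term}, each term of~\eqref{eq:ratio} with $t \ge C\beta$ is thus $O(n)$. By~\eqref{eq:energy} and the trivial bound $P_j \le 1$, each term with $t < C\beta$ is $O(\e^{C^2 c \beta^4 n/2})$. There are at most $n$ terms, so for large $n$
\begin{equation}
\label{eq:small-prob}
\Pr[I(G) \ge k] \ge \e^{-\gamma n}
\quad \text{where} \quad
\gamma = C^2 c \beta^4 \, .
\end{equation}

This bound is exponentially small, but its rate $\gamma$ will be tiny. Our second lemma trades it for a slightly smaller independent set that exists with high probability.

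\begin{lemma}
\label{lem:boost}
Fix $\gamma > 0$ and an integer $b \ge 1$, and let $k = \lfloor \beta n \rfloor$. If $\Pr[I(G) \ge k] \ge \e^{-\gamma n}$ for all large $n$, then with high probability
\[
I(G) \ge k - \left( b\beta^2 + 2\sqrt{\gamma/b} \right) n \, .
\]
\end{lemma}

\noindent
With $b$ about $\beta^{-1/3}$, we will lose about $\beta^{5/3} n$ vertices. Theorem~\ref{thm:lower} allows us to lose about $\beta^{3/2} n$, ignoring logarithmic factors in both cases, so there is room to spare.

\section{Proofs}

\begin{proofof}{Lemma~\ref{lem:overlap}}
Since $\psi(1) < 0$, we may assume $0 < t < 1$. The inequality $\ln z \le z-1$ gives $-t \ln t \le s$ and $-s \ln s \le t$. By the first of these,
\[
-t \ln t = -ts \ln t - t^2 \ln t \le -ts \ln t + ts \, .
\]
Substituting this into $\psi$, and writing $s \ln s = ts \ln s + s^2 \ln s$, gives
\begin{equation}
\label{eq:key}
\psi(t) \le 2ts \,\ln \frac{\rho \sqrt{\beta}}{s} - a\sqrt{\beta}\,t^2
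\quad \text{where} \quad
\rho = \frac{s^{-s/t}}{\sqrt{t}} \, .
\end{equation}
As $s \to 0$ we have $\rho/t \to 1$. Since $a > 2/\e$, there is a $\delta \in (0,1)$, depending only on $a$, such that $2\rho/\e \le at$ whenever $s \le \delta$. Set $C = (\e/\delta)^2$.

If $s \le \delta$, then applying $\ln z \le z/\e$ in~\eqref{eq:key} gives $\psi(t) \le t\sqrt{\beta}\,(2\rho/\e - at) \le 0$.

If $s > \delta$, we use $-s \ln s \le t$ to get $\rho \le \e/\sqrt{t}$. For $t \ge C\beta$ this gives $\rho\sqrt{\beta} \le \delta < s$, so both terms in~\eqref{eq:key} are negative.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:boost}}
We use the bounded differences inequality~\cite{mcdiarmid}: if $Y$ is a function of $N$ independent random variables, and changing any one of them changes $Y$ by at most $1$, then for $u>0$ each of the events $Y \ge \Exp[Y]+u$ and $Y \le \Exp[Y]-u$ has probability at most $\e^{-2u^2/N}$.

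Following Frieze~\cite{frieze}, split the vertices into $N = \lceil n/b \rceil$ fixed blocks of size at most $b$. Let $Y \le I(G)$ be the largest size of an independent set with at most one vertex in each block. Let $Z_i$ be the set of edges that lie inside block $i$ or join it to an earlier block. The $Z_i$ are independent and determine $G$. Changing $Z_i$ changes $Y$ by at most $1$, since we can discard the vertex in block $i$. Taking $u = n\sqrt{\gamma/b}$, we get
\begin{equation}
\label{eq:conc}
\Pr\big[\, |Y - \Exp[Y]| \ge u \,\big] \le 2\e^{-2u^2/N} = \e^{-(2-o(1))\gamma n} \, .
\end{equation}

Now relabel the vertices of $G$ by a uniformly random permutation, which preserves its distribution. If $G$ has an independent $k$-set, choose one before relabeling. Its image is a uniformly random $k$-set, so the expected number of pairs of its vertices that share a block is at most
\[
\binom{k}{2} \frac{b-1}{n-1} \le \frac{b\beta^2 n}{2} \, .
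\]
By Markov's inequality, with probability at least $1/2$ there are at most $b\beta^2 n$ such pairs. Deleting one vertex from each pair shows that
\[
\Pr[Y \ge k - b\beta^2 n] \ge \tfrac{1}{2} \Pr[I(G) \ge k] \ge \tfrac{1}{2}\,\e^{-\gamma n} \, .
\]
For large $n$ this exceeds the bound in~\eqref{eq:conc}, so $\Exp[Y] + u \ge k - b\beta^2 n$. By~\eqref{eq:conc} again, with high probability $Y \ge \Exp[Y] - u \ge k - b\beta^2 n - 2u$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:lower}}
Here asymptotic notation refers to $\alpha \to 0$. Fix $a$ with $2/\e < a < x/2$, and set
\[
c = F(\alpha) - \frac{x}{\sqrt{\alpha}} \, , \qquad
\beta = \alpha + \alpha^{8/5} \, , \qquad
b = \lceil \alpha^{-1/3} \rceil \, .
\]
Since $\beta/\alpha = 1 + \alpha^{3/5}$ and $\alpha^{3/5} \ln(1/\alpha) = o(\sqrt{\alpha})$, the left and right sides of~\eqref{eq:assume} are
\[
\ln\frac{1}{\alpha} + 1 - \Big( \frac{x}{2} + o(1) \Big) \sqrt{\alpha}
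\quad \text{and} \quad
\ln\frac{1}{\alpha} + 1 - \big( a + o(1) \big) \sqrt{\alpha} \, .
\]
Thus~\eqref{eq:assume} holds for small $\alpha$, and so does~\eqref{eq:small-prob}, with $\gamma = O(\alpha^3 \ln(1/\alpha))$. Hence
\[
b\beta^2 + 2\sqrt{\gamma/b} = O\big( \alpha^{5/3} \sqrt{\ln(1/\alpha)} \big) \, ,
\]
which is less than $\alpha^{8/5} = \beta - \alpha$ for small $\alpha$. For each such $\alpha$, Lemma~\ref{lem:boost} gives $I(G) \ge \alpha n$ with high probability. Therefore $\ccrit(\alpha) \ge c$.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:lower}}
The function $F$ is decreasing on $(0,1)$, and $\alpha_0 = (2/c)\,W(\e c/2)$ satisfies $F(\alpha_0) = c$. So the upper bound follows from~\eqref{eq:upper}.

For the lower bound, let $\alpha = \alpha_0 - y\sqrt{\ln c}/c^{3/2}$. As $c \to \infty$ we have $\alpha \sim \alpha_0 \sim 2(\ln c)/c$. Since $F'(\alpha) = -2(\ln(1/\alpha)+2)/\alpha^2$, the mean value theorem gives
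\[
F(\alpha) - c \sim \frac{2 \ln c}{\alpha^2} \cdot \frac{y\sqrt{\ln c}}{c^{3/2}} \sim \frac{y}{\sqrt{2\alpha}} \, .
\]
Fix $x$ with $4/\e < x < y/\sqrt{2}$. For large $c$, Theorem~\ref{thm:lower} then gives $c < F(\alpha) - x/\sqrt{\alpha} \le \ccrit(\alpha)$. Since $\acrit$ is nonincreasing, $\acrit(c) \ge \alpha$.
\end{proofof}

\begin{thebibliography}{9}

\bibitem{ach-peres} D. Achlioptas and Y. Peres, ``The threshold for random $k$-SAT is $2^k \log 2 - O(k)$.'' \emph{J. Amer. Math. Soc.} 17 (2004) 947--973.

\bibitem{bgt} M. Bayati, D. Gamarnik, and P. Tetali, ``Combinatorial approach to the interpolation method and scaling limits in sparse random graphs.'' \emph{Annals of Probability} 41 (2013) 4080--4115.

\bibitem{coja} A. Coja-Oghlan and C. Efthymiou, ``On independent sets in random graphs.'' \emph{Proc. SODA} (2011); arXiv:1007.1378. The bound quoted here is from the preliminary version; the later version uses~\cite{dani-moore} instead.

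\bibitem{dani-moore} V. Dani and C. Moore, ``Independent sets in random graphs from the weighted second moment method.'' \emph{Proc. RANDOM} (2011); arXiv:1011.0180.

\bibitem{frieze} A. Frieze, ``On the independence number of random graphs.'' \emph{Discrete Mathematics} 81 (1990) 171--175.

\bibitem{jlr} S. Janson, T. {\L}uczak, and A. Ruci\'nski, \emph{Random Graphs}. Wiley, 2000.

\bibitem{mcdiarmid} C. McDiarmid, ``On the method of bounded differences.'' In \emph{Surveys in Combinatorics}, London Math. Soc. Lecture Note Series 141 (1989) 148--188.

\end{thebibliography}

\end{document}
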